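\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mdframed}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\QMA}{\mathrm{QMA}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\yin}{y^{\mathrm{in}}}
\newcommand{\yout}{y^{\mathrm{out}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\!\bra{#1}}
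\DeclareMathOperator{\E}{\mathbb{E}}

\title{Interactively Checking Quantum Proofs,\\ with a Four-Bit Parity Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a quantum interactive oracle proof (qIOP), a verifier exchanges long quantum messages with a prover but measures only a few of their qubits. Sun and Vidick proved that $\QMA$ has qIOPs with polynomial communication and polylogarithmically many queries and rounds. Their proof is built on quantum locally testable codes and on a decoder for these codes.

We give a short proof that needs neither, and that yields a constant number of queries and rounds. As in the original theorem, completeness is exponentially close to $1$ and the honest prover is efficient.

The witness is encoded in an arbitrary CSS code of linear distance and split into four shares, which the verifier returns to the prover one at a time to be measured. Apart from one classical PCP of proximity, all the verifier ever checks is that four bits have even parity. Soundness follows from the triangle inequality for Hamming distance.
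\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

By the PCP theorem, a classical proof can be rewritten so that a verifier needs to inspect only a constant number of its bits. The corresponding statement for quantum proofs is the quantum PCP conjecture. Sun and Vidick~\cite{SV26b} established an interactive version of it: a quantum proof can be checked by measuring few qubits, if the verifier may hand the proof back to the prover piece by piece and ask for help.

Their argument rests on quantum locally testable codes (qLTCs), whose construction is a deep result in its own right. We show that the theorem does not depend on it. The job done by local testability can be done by the four-qubit erasure code.

\subsection{Results}

An $(\ell,q,r)$-qIOP begins with the prover sending a quantum witness. In each of $r$ rounds the verifier returns a predetermined part of the witness, together with a classical message, and receives a reply. The total communication is $\ell$, and the verifier looks at $q$ qubits or bits in all. This is the restricted model of~\cite{SV26b}, which we recall in Section~\ref{sec:model}.

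\begin{theorem}[Main result, informal]\label{thm:informal}
Every problem in $\QMA$ has a $(\poly,O(1),O(1))$-qIOP with soundness $1/3$ and exponentially small completeness error. Given a suitable witness, the honest prover runs in quantum polynomial time.
\end{theorem}

This contains the main theorem of~\cite{SV26b} (Theorems~1.1 and~10.3 there), which has parameters $(\poly,\polylog,\polylog)$. Our basic protocol has four rounds and soundness a constant below $1$. Its verifier makes only single-qubit $X$ and $Z$ measurements, sends one classical bit, and does not need private coins.

The proof quotes three results: the $\QMA$-hardness of $ZZXX$ Hamiltonians~\cite{BL08}, classical PCPs of proximity~\cite{BGH06,Din07}, and explicit CSS codes of linear distance~\cite{ALT01}. The codes need not have sparse checks, a local tester or an efficient decoder. For the polylogarithmic parameters of~\cite{SV26b}, even Reed--Solomon codes are enough (Remark~\ref{rem:rs}).

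We use no lemma of~\cite{SV26b}. We also do without four ingredients of that paper: the qLTCs of~\cite{DLV24}, their decoder~\cite{NP25}, the two-basis clock construction of~\cite{MN25}, and the gap amplification of~\cite{BMVZ25}.

\subsection{Proof ideas}

\subsubsection{Two sets of strings}

We first turn a $\QMA$ instance into two efficiently recognizable sets of strings, $S_X$ and $S_Z$. For a yes-instance there is a state which, measured entirely in either basis $W\in\{X,Z\}$, almost always gives a string in $S_W$. For a no-instance every state fails with probability at least $1/4$ in one of the bases.

Encoding in a CSS code of linear distance makes this robust. We obtain sets $T_X$ and $T_Z$ such that, for a no-instance and any state, in one of the bases the outcome is at linear expected distance from $T_W$. If the outcome were written down, a PCP of proximity (PCPP) would detect this. It remains to make the prover write it down with few errors.

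\subsubsection{A parity test in place of local testability}

Sun and Vidick return the witness in blocks and follow a \emph{hybrid string}. It consists of the outcomes reported so far and the outcomes that the remaining qubits would give if they were measured. Their invariant is the decoded value of this string. That value is stable only inside the decoding radius, so the verifier must be able to test closeness to the code in every round. This is why they need a qLTC.

We follow instead the \emph{distance from the hybrid string to $T_W$}. This is defined for every string, and it changes by at most one when a bit is flipped. So we never need to know that an intermediate string is close to the code. We only need to know that the prover cannot move it far in one round.

To ensure this, encode each qubit once more in the four-qubit code, and arrange the result in a $4\times N$ array. In either basis, the honest outcome is a matrix in which each row is the sum of the other three. Testing a random column forces the hybrid string to satisfy this relation approximately, both before and after each round. In a round the prover acts on just one row, so the joint distribution of the other three does not change. These three rows nearly determine the whole matrix, so the expected distance to $T_W$ hardly changes either.

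\subsubsection{Protocol summary}

The prover sends the $4\times N$ array, and the verifier announces a random basis $W$. The verifier returns the rows one at a time, and the prover reports the outcomes of each. At the start and after each report, the verifier checks the parity of a random column. Finally a PCPP certifies that the reported matrix is close to $T_W$. Membership in the large code is thus tested only once, when the string has become classical.

\subsection{Related work}

The qIOP model was introduced in~\cite{SV26a}. The outline of our protocol is that of~\cite{SV26b}: a two-basis problem, a CSS encoding, the return of the witness in blocks, and a final PCPP. The hybrid string comes from that paper too, as does the observation that a quantity which ignores one block is unaffected by the prover's action on that block. Our contribution is to recompute the missing block from a parity check and to track a distance rather than a decoded value (Lemma~\ref{lem:extract}).

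Encoding each qubit of a witness in a small code and grouping the results into shares is an idea of Fitzsimons and Vidick~\cite{FV15}, who gave the shares to different provers; see also~\cite{Ji16}. It is a form of quantum secret sharing~\cite{CGL99}. Our two preparatory steps use standard techniques. The problem in Section~\ref{sec:qma} is an explicit form of spectral Forrelation~\cite{BHNZ25}, and we reach it by repetition with a threshold, as is common for such Hamiltonians (e.g.~\cite{MNZ24}). Section~\ref{sec:css} uses the fact that a CSS code corrects bit and phase errors separately, as in~\cite{SP00}.

Sun and Vidick point out that asymptotically good qLTCs would make their query and round complexity constant. Such codes have since been announced~\cite{GJ26}; see also~\cite{BLN26}. Our proof reaches constant parameters without them. Chiesa and Hu~\cite{CH26} compile the protocol of~\cite{SV26b} into a succinct argument for $\QMA$, and show that it remains sound when its queries are public. They also refer to a further qIOP, which we know only from their description, in a model with superposition queries. Such queries are not allowed here.

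\subsection{Open problems}

We have not tried to minimize the number of rounds, and we do not know whether a single round after the witness can suffice. Our argument also relies on returning qubits to the prover. It does not answer the question, raised in~\cite{SV26b}, of whether this can be avoided.

\paragraph{Organization of the paper.}
Sections~\ref{sec:prelim} and~\ref{sec:model} contain background and the model. Section~\ref{sec:qma} constructs the sets $S_W$ and Section~\ref{sec:css} the sets $T_W$. Section~\ref{sec:extract} analyzes the parity tests, and Section~\ref{sec:main} proves the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|y|$ for Hamming weight. For $T\subseteq\F_2^M$ let $\dist(y,T)=\min_{c\in T}|y+c|$, with $\dist(y,\emptyset)=M$.

The letter $W$ stands for $X$ or $Z$, and $W'$ for the other one. Let $F$ be the Hadamard gate applied to every qubit of a register, and put $\ket{y}_Z=\ket{y}$ and $\ket{y}_X=F\ket{y}$. The \emph{$W$-outcome} of a state is the random string obtained by measuring it in the basis $\{\ket{y}_W\}$. For $v\in\F_2^M$ let $W(v)=W^{v_1}\otimes\cdots\otimes W^{v_M}$, so that
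\[
W(v)\ket{y}_W=(-1)^{v\cdot y}\ket{y}_W\;,\qquad X(u)Z(v)=(-1)^{u\cdot v}Z(v)X(u)\;.
\]

\subsection{Quantum CSS codes}\label{sec:codes}

A \emph{CSS code}~\cite{CS96,Ste96} of length $M$ is a pair of subspaces $C_X,C_Z\subseteq\F_2^M$ with $C_X^\perp\subseteq C_Z$, or equivalently $C_Z^\perp\subseteq C_X$. It has $K=\dim C_X+\dim C_Z-M$ logical qubits. Its \emph{distance} is the least weight of a word in $(C_X\setminus C_Z^\perp)\cup(C_Z\setminus C_X^\perp)$.

The inner product is a nondegenerate pairing of the $K$-dimensional spaces $C_X/C_Z^\perp$ and $C_Z/C_X^\perp$. Gaussian elimination therefore gives matrices $L_X,L_Z\in\F_2^{K\times M}$ such that the rows $L_{W,j}$ of $L_W$ lie in $C_{W'}$ and $L_ZL_X^\top=I$. Note that $L_W$ vanishes on $C_{W'}^\perp$. The encoding isometry is
\[
\Enc\ket{u}=|C_X^\perp|^{-1/2}\sum_{v\in C_X^\perp}\ket{L_X^\top u+v}\;.
\]
Since $(u,v)\mapsto L_X^\top u+v$ is linear and injective, $\Enc$ is implemented by a polynomial-size CNOT circuit with ancillas in the states $\ket{0}$ and $\ket{+}$. From the formula, $W(v)\Enc=\Enc$ for $v\in C_W^\perp$, and $W(L_{W,j})\Enc=\Enc\,W_j$, where $W_j$ is $W$ on the $j$th qubit. Hence, for any state $\ket{\Gamma}$,
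\begin{equation}\label{eq:enc}
\text{the $W$-outcome $y$ of $\Enc\ket{\Gamma}$ lies in $C_W$, and $L_Wy$ is distributed as the $W$-outcome of $\ket{\Gamma}$.}
\end{equation}

\begin{theorem}[Explicit CSS codes, {\cite[Sections 3--5]{ALT01}}]\label{thm:codes}
There is a constant $\delta>0$ and a deterministic algorithm that, given $K$, outputs in time $\poly(K)$ generator matrices of a CSS code with at least $K$ logical qubits, some length $N\le\poly(K)$, and distance at least $\delta N$.
\end{theorem}

In~\cite{ALT01} both subspaces are the same binary code, which contains its dual and has linear distance and rate bounded away from $1/2$.

\subsection{PCP of proximity}

PCPs of proximity were introduced in~\cite{BGH06,DR06}. For the following form see~\cite[Section 9]{Din07}, and also~\cite{Par19}.

\begin{theorem}[PCP of proximity]\label{thm:pcpp}
There are constants $q_0$ and $\kappa\in(0,1]$ and a randomized polynomial-time verifier with the following properties. It is given a Boolean circuit deciding a set $T\subseteq\F_2^M$. It reads at most $q_0$ bits from a string $y\in\F_2^M$ and a proof $\pi$, whose length is polynomial in the size of the circuit.
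\begin{itemize}
\item If $y\in T$, a proof that is always accepted can be computed in polynomial time from $y$ and the circuit.
\item For all $y$ and $\pi$, the verifier rejects with probability at least $\kappa\cdot\dist(y,T)/M$.
\end{itemize}
\end{theorem}

\section{Formulation}\label{sec:model}

We use the model of~\cite[Section 1.1 and Definitions 4.1--4.2]{SV26b}, which is also called there a quantum interactive probabilistically checkable proof (QIPCP).

\begin{definition}[qIOP]\label{def:qiop}
An $(\ell,q,r)$-qIOP is an interaction between an unbounded prover and a polynomial-time verifier with classical memory, on a common input $x$ of length $n$.
\begin{itemize}
\item The prover sends registers $\sQ_1,\ldots,\sQ_r$, which may be entangled with its private register.
\item In round $i=1,\ldots,r$, the verifier may measure some of the qubits it holds, and then sends $\sQ_i$ and a classical message. The prover applies any channel to what it holds and replies with a register $\sR_i$, which the verifier keeps.
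\item The verifier may measure some more qubits, and then accepts or rejects.
\end{itemize}
At most $\ell(n)$ qubits and bits are exchanged, and the verifier measures at most $q(n)$ qubits in total. The protocol has completeness $c$ and soundness $s$ for a promise problem if on each yes-instance some prover is accepted with probability at least $c$, and on each no-instance every prover is accepted with probability at most $s$.
\end{definition}

Our verifier measures the replies $\sR_i$ only in the $Z$ basis. Since they are never returned, measuring them completely on arrival would not change the acceptance probability. We therefore treat the replies as classical strings.

\section{A QMA-Hard Problem in Two Bases}\label{sec:qma}

We start from the following theorem of Biamonte and Love.

\begin{theorem}[{\cite[Theorem 1]{BL08}}]\label{thm:bl}
The following promise problem is $\QMA$-hard. The input consists of numbers $\theta$ and $\gamma\ge1/\poly(\nu)$ and a Hamiltonian $H=H_X+H_Z$ on $\nu$ qubits, where $H_W$ is a real linear combination of operators $W_i$ and $W_iW_j$ with polynomially bounded coefficients. In a yes-instance $\lambda_{\min}(H)\le\theta-\gamma$, and in a no-instance $\lambda_{\min}(H)\ge\theta+\gamma$.
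\end{theorem}

After adding multiples of the identity and rescaling, we may assume that $\gamma\le1$ and $H_W=\sum_u h_W(u)\proj{u}_W$, for efficiently computable functions $h_W:\F_2^\nu\to[0,\frac12]$.

A measurement in one basis sees only one of the two parts of $H$. We therefore pair the ground state with its Hadamard transform, so that either basis gives an estimate of the full energy. Then we take many copies.

\begin{lemma}[Two sets of strings]\label{lem:sets}
Fix a problem in $\QMA$. From an instance of length $n\ge 1$ one can compute in polynomial time circuits deciding two sets $S_X,S_Z\subseteq\F_2^K$ with the following properties. Here $w_W$ denotes the $W$-outcome of the state in question.
\begin{enumerate}
\item[(a)] For a yes-instance, some state $\ket{\Gamma}$ has $\Pr[w_W\in S_W]\ge1-2^{-n}$ for both $W$.
\item[(b)] For a no-instance, every state has $\Pr[w_X\in S_X]+\Pr[w_Z\in S_Z]\le\frac32$.
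\end{enumerate}
\end{lemma}

\begin{proof}
Reduce the instance to $(H,\theta,\gamma)$ as above. Let $g_W(u,v)=h_W(u)+h_{W'}(v)\in[0,1]$ and
\[
G_W=\sum_{u,v}g_W(u,v)\proj{u,v}_W=H_W\otimes I+I\otimes FH_{W'}F\;.
\]
Put $k=\lceil3n/\gamma^2\rceil$ and $K=2\nu k$, and define
\[
S_W=\Big\{(z_1,\ldots,z_k)\in(\F_2^{2\nu})^k\;:\;\sum_{j}g_W(z_j)\le k\theta\Big\}\;.
\]

(a) Let $\ket{\psi}$ be a ground state of $H$, and take $\ket{\Gamma}=(\ket{\psi}\otimes F\ket{\psi})^{\otimes k}$. When $\ket{\Gamma}$ is measured in basis $W$, the values $g_W(z_j)$ are independent, with mean $\bra{\psi}(H_W+H_{W'})\ket{\psi}\le\theta-\gamma$. By Hoeffding's inequality, their sum exceeds $k\theta$ with probability at most $e^{-2k\gamma^2}\le2^{-n}$.

(b) Let $P_W=\sum_{z\in S_W}\proj{z}_W$. We bound $\|P_XP_Z\|$ by Chernoff's method. Put $\eta=\gamma/3$ and $R_W=(I-\eta G_W)^{\otimes k}$, which is invertible and diagonal in basis $W$. Since $1-s\ge e^{-s-s^2}$ for $0\le s\le\frac12$, its eigenvalue at any $z\in S_W$ is
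\[
\prod_j\big(1-\eta g_W(z_j)\big)\ge e^{-k(\eta\theta+\eta^2)}\;.
\]
Thus $P_WR_W^{-1}=R_W^{-1}P_W$ has norm at most $e^{k(\eta\theta+\eta^2)}$. The spectrum of $G_X+G_Z=H\otimes I+I\otimes FHF$ lies in $[2(\theta+\gamma),2]$, and $\eta\le\frac12$, so
\[
\|R_XR_Z\|=\big\|I-\eta(G_X+G_Z)+\eta^2G_XG_Z\big\|^k\le\big(1-2\eta(\theta+\gamma)+\eta^2\big)^k\le e^{k(\eta^2-2\eta(\theta+\gamma))}\;.
\]
Combining these bounds,
\[
\|P_XP_Z\|\le\|P_XR_X^{-1}\|\,\|R_XR_Z\|\,\|R_Z^{-1}P_Z\|\le e^{k(3\eta^2-2\eta\gamma)}=e^{-k\gamma^2/3}\le\tfrac12\;.
\]
Finally, apply $\|JJ^\dagger\|=\|J^\dagger J\|$ to the block row $J=(P_X\;\;P_Z)$:
\[
\|P_X+P_Z\|=\left\|\begin{pmatrix}P_X&P_XP_Z\\P_ZP_X&P_Z\end{pmatrix}\right\|\le1+\|P_XP_Z\|\le\tfrac32\;.\qedhere
\]
\end{proof}

\section{Measuring Corrupted Codewords of a CSS Code}\label{sec:css}

We first choose the code, and then show that encoding makes Lemma~\ref{lem:sets}(b) robust. We view $y\in\F_2^{4N}$ as a matrix with rows $y_1,\ldots,y_4\in\F_2^N$, and write
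\[
\sigma(y)=y_1+y_2+y_3+y_4
\]
for the vector of its column parities.

\begin{lemma}[A code with even columns]\label{lem:code}
Given $K$, one can construct in time $\poly(K)$ a CSS code $(C_X,C_Z)$ with at least $K$ logical qubits, length $4N$ and distance at least $\delta N$, such that $\sigma(y)=0$ for all $y\in C_X\cup C_Z$.
\end{lemma}

\begin{proof}
We concatenate the length-$N$ code $(D_X,D_Z)$ of Theorem~\ref{thm:codes} with the four-qubit erasure code~\cite{GBP97}. Explicitly, for a subspace $V\subseteq\F_2^N$ let
\[
A(V)=\{y:\ y_1+y_2=y_3+y_4\in V\}\;,\qquad B(V)=\{y:\ y_1=y_2,\ y_3=y_4,\ y_1+y_3\in V\}\;.
\]
The map $\sigma$ vanishes on both spaces. Their dimensions are $2N+\dim V$ and $N+\dim V$. Since $A(V)$ is orthogonal to $B(V^\perp)$, counting dimensions gives $A(V)^\perp=B(V^\perp)$.

Take $C_X=A(D_X)$ and $C_Z=B(D_Z)$. Then $C_X^\perp=B(D_X^\perp)\subseteq C_Z$ and $C_Z^\perp=A(D_Z^\perp)$, and the number of logical qubits is unchanged. If $y\in C_X\setminus C_Z^\perp$ then $y_1+y_2\in D_X\setminus D_Z^\perp$. If $y\in C_Z\setminus C_X^\perp$ then $y_1+y_3\in D_Z\setminus D_X^\perp$. In both cases $|y|\ge\delta N$.
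\end{proof}

The next lemma applies to every state, however far it is from the code space.

\begin{lemma}[Robustness]\label{lem:robust}
Let $(C_X,C_Z)$ be a CSS code with length $M$, distance $d$ and $K$ logical qubits. Suppose that $S_X,S_Z\subseteq\F_2^K$ satisfy the conclusion of Lemma~\ref{lem:sets}(b), and let
\begin{equation}\label{eq:T}
T_W=\{c\in C_W:\ L_Wc\in S_W\}\;.
\end{equation}
Then the $X$-outcome $y_X$ and the $Z$-outcome $y_Z$ of any $M$-qubit state $\rho$ satisfy
\[
\E\dist(y_X,T_X)+\E\dist(y_Z,T_Z)\ge d/4\;.
\]
\end{lemma}

\begin{proof}
Fix a word of least weight in each coset of $C_W$, and let $e_W(y)$ be the one in $y+C_W$. Put $\Dec_W(y)=L_W(y+e_W(y))$. This map is used only in the analysis. If $c\in T_W$ and $|y+c|<d/2$, then also $|e_W(y)|<d/2$. The word $y+e_W(y)+c\in C_W$ then has weight below $d$, so it lies in $C_{W'}^\perp$, where $L_W$ vanishes. Hence $\Dec_W(y)=L_Wc$, and we have shown that
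\begin{equation}\label{eq:dec}
\dist(y,T_W)<d/2\quad\Longrightarrow\quad\Dec_W(y)\in S_W\;.
\end{equation}

Next we show that the two decoded strings are the outcomes of a single $K$-qubit state. The $j$th decoded bit is measured by the observable
\[
\overline{W}_j=W(L_{W,j})\,E_{W,j}\;,\qquad\text{where}\quad E_{W,j}=\sum_y(-1)^{L_{W,j}\cdot e_W(y)}\proj{y}_W\;.
\]
The sign in $E_{W,j}$ is constant on cosets of $C_W$. By Fourier expansion, $E_{W,j}$ is a linear combination of the operators $W(v)$ with $v\in C_W^\perp$, so it commutes with $W'(u)$ for all $u\in C_W$. Since $C_W$ contains $C_{W'}^\perp$ and the rows of $L_{W'}$, the operator $E_{W,j}$ commutes with every $E_{W',i}$ and every $W'(L_{W',i})$. It now follows from $L_ZL_X^\top=I$ that $\overline{X}_i$ and $\overline{Z}_j$ anticommute if $i=j$ and commute otherwise. Observables with the same $W$ commute, being diagonal in the same basis.

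These are the Pauli relations on $K$ qubits. So there is a unitary identification of the whole space with $(\C^2)^{\otimes K}\otimes\mathcal{H}$ under which $\overline{W}_j=W_j\otimes I$ for all $W$ and $j$. Let $\tau$ be the reduced state of $\rho$ on the first factor. For both $W$, the string $\Dec_W(y_W)$ is distributed as the $W$-outcome of $\tau$. By~\eqref{eq:dec} and the hypothesis applied to $\tau$,
\[
\sum_W\Pr\big[\dist(y_W,T_W)\ge d/2\big]\ge2-\tfrac32=\tfrac12\;.
\]
The lemma follows by Markov's inequality.
\end{proof}

\section{Measurement Extraction}\label{sec:extract}

In this section the basis $W$ is fixed and known to both parties. The verifier holds four $N$-qubit registers $\sQ_1,\ldots,\sQ_4$, one for each row, and wants the prover to report their $W$-outcome.

\subsection{Actions of the honest prover}

\begin{mdframed}
\begin{definition}[Measurement extraction, honest prover]\label{def:ext-p}
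On receiving $\sQ_i$, measure it in basis $W$ and reply with the outcome $y_i\in\F_2^N$.
\end{definition}
\end{mdframed}

\subsection{Actions of the verifier}

\begin{mdframed}
\begin{definition}[Measurement extraction, verifier]\label{def:ext-v}
Run test $0$. Then, for $i=1,\ldots,4$, send $\sQ_i$, receive a string $y_i\in\F_2^N$, and run test $i$. Test $t$ is the following.
\begin{itemize}
\item Choose a fresh uniformly random column $j\in\{1,\ldots,N\}$.
\item Read the $j$th bit of each of $y_1,\ldots,y_t$.
\item Measure the $j$th qubit of each of $\sQ_{t+1},\ldots,\sQ_4$ in basis $W$.
\item The test fails if the four bits obtained have odd parity.
\end{itemize}
A failure is recorded, but it does not stop the interaction.
\end{definition}
\end{mdframed}

\subsection{Main results}

The following lemma takes the place of local testability. It involves no code and makes no assumption on the initial state.

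\begin{lemma}[Implication of the parity tests]\label{lem:extract}
Fix any prover and any initial state. Let $\yin$ be the $W$-outcome of the initial state of $\sQ_1,\ldots,\sQ_4$, and let $\yout$ be the matrix that the prover reports in Definition~\ref{def:ext-v}. If each of the five tests fails with probability at most $\eps$, then for every $T\subseteq\F_2^{4N}$,
\[
\E\dist(\yin,T)\le\E\dist(\yout,T)+8\eps N\;.
\]
\end{lemma}

\begin{proof}
For each $t\in\{0,\ldots,4\}$ we define a random matrix $y^{(t)}$ by a separate experiment. Run the interaction and stop just before test $t$. Take the replies $y_1,\ldots,y_t$ as the first $t$ rows, and obtain the other rows by measuring $\sQ_{t+1},\ldots,\sQ_4$ in basis $W$. Then $y^{(0)}$ is distributed as $\yin$, and $y^{(4)}$ as $\yout$. The four bits seen by test $t$ are distributed as a random column of $y^{(t)}$, so
\begin{equation}\label{eq:odd}
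\E|\sigma(y^{(t)})|\le\eps N\;.
\end{equation}

Let $\varphi_i(y)$ be the matrix $y$ with row $i$ replaced by the sum of the other three rows. It does not depend on row $i$ of $y$, and it differs from $y$ in exactly $|\sigma(y)|$ entries. By the triangle inequality,
\begin{equation}\label{eq:lip}
\big|\dist(y,T)-\dist(\varphi_i(y),T)\big|\le|\sigma(y)|\;.
\end{equation}

We claim that the three rows other than row $i$ have the same joint distribution in $y^{(i-1)}$ and in $y^{(i)}$. Two things happen between the two stopping points. First, test $i-1$ measures some qubits in basis $W$. As we do not condition on its result, this does not change the joint distribution of the earlier replies and the $W$-outcomes of the registers. Second, the prover applies a channel to $\sQ_i$, the verifier's message and its own register. This does not change the joint reduced state of $y_1,\ldots,y_{i-1}$ and $\sQ_{i+1},\ldots,\sQ_4$, all of which the verifier holds. The claim follows.

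Hence $\varphi_i(y^{(i-1)})$ and $\varphi_i(y^{(i)})$ have the same distribution. By~\eqref{eq:odd} and~\eqref{eq:lip},
\begin{align*}
\E\dist(y^{(i-1)},T)&\le\E\dist(\varphi_i(y^{(i-1)}),T)+\eps N\\
&=\E\dist(\varphi_i(y^{(i)}),T)+\eps N\;\le\;\E\dist(y^{(i)},T)+2\eps N\;.
\end{align*}
Summing over $i=1,\ldots,4$ proves the lemma.
\end{proof}

\section{The Protocol for QMA}\label{sec:main}

\subsection{Setup}

Fix a problem in $\QMA$ and an instance of length $n$. Both parties compute the circuits for $S_X,S_Z$ from Lemma~\ref{lem:sets} and the length-$4N$ code from Lemma~\ref{lem:code}. If the code has more than $K$ logical qubits, we let the circuits ignore the extra bits and pad $\ket{\Gamma}$ with zeros. This preserves both parts of Lemma~\ref{lem:sets}. Define $T_X,T_Z$ by~\eqref{eq:T}. Circuits deciding these sets can be computed in polynomial time.

\subsection{Actions of the honest prover}

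\begin{mdframed}
\begin{definition}[Basic protocol, honest prover]\label{def:main-p}~
\begin{itemize}
\item Send $\Enc\ket{\Gamma}$ in the registers $\sQ_1,\ldots,\sQ_4$.
\item On learning $W$, follow Definition~\ref{def:ext-p}, obtaining a matrix $y$.
\item Together with $y_4$, send a PCPP proof $\pi$ that $y\in T_W$ (or an arbitrary string, if $y\notin T_W$).
\end{itemize}
\end{definition}
\end{mdframed}

\subsection{Actions of the verifier}

\begin{mdframed}
\begin{definition}[Basic protocol, verifier]\label{def:main-v}~
\begin{itemize}
\item Receive $\sQ_1,\ldots,\sQ_4$, and choose $W\in\{X,Z\}$ uniformly at random.
\item Follow Definition~\ref{def:ext-v}, sending $W$ together with $\sQ_1$ and receiving $\pi$ together with $y_4$.
\item Run the PCPP verifier for $T_W$ on the reported matrix and $\pi$.
\item Accept if and only if the five parity tests and the PCPP verifier all accept.
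\end{itemize}
\end{definition}
\end{mdframed}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Every promise problem in $\QMA$ has
\begin{enumerate}
\item[(i)] a $(\poly(n),\,20+q_0,\,4)$-qIOP with completeness $1-2^{-n}$ and soundness $1-\kappa\delta/96$, and
\item[(ii)] a $(\poly(n),O(1),O(1))$-qIOP with completeness $1-O(2^{-n})$ and soundness $1/3$.
\end{enumerate}
In both, the honest prover runs in quantum polynomial time, given as its witness polynomially many copies of a ground state of the Hamiltonian $H$ to which the instance reduces.
\end{theorem}

\begin{proof}
We show that the basic protocol satisfies (i), and then repeat it.

\medskip\noindent\textbf{Rounds and communication complexity:}
There are four rounds. The messages consist of $4N$ qubits in each direction, the bit $W$, the $4N$ reported bits and the proof $\pi$. All have polynomial length. The verifier runs in polynomial time. So does the honest prover, since $\ket{\Gamma}$ is obtained from copies of the ground state by Hadamard gates, and $\Enc$ and $\pi$ are efficiently computable.

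\medskip\noindent\textbf{Query complexity:}
Each of the five parity tests makes four queries, and the PCPP verifier makes at most $q_0$.

\medskip\noindent\textbf{Completeness:}
Both parties measure the witness only in basis $W$. All their outcomes are therefore entries of one matrix $y$, which is distributed as the $W$-outcome of $\Enc\ket{\Gamma}$. By~\eqref{eq:enc} we have $y\in C_W$, so $\sigma(y)=0$ and every parity test passes. By~\eqref{eq:enc} and Lemma~\ref{lem:sets}(a), $y\in T_W$ with probability at least $1-2^{-n}$, and in that case the PCPP verifier accepts.

\medskip\noindent\textbf{Soundness:}
Fix a no-instance and a prover. Let $p_W$ be the probability of rejection when the basis is $W$, and let $\yin_W,\yout_W$ be as in Lemma~\ref{lem:extract} for this basis. Each parity test fails with probability at most $p_W$. The same holds for the PCPP verifier, so Theorem~\ref{thm:pcpp} gives $\E\dist(\yout_W,T_W)\le4Np_W/\kappa$. By Lemma~\ref{lem:extract},
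\[
\E\dist(\yin_W,T_W)\le\frac{4Np_W}{\kappa}+8Np_W\le\frac{12N}{\kappa}\,p_W\;.
\]
The first message is sent before $W$ is chosen, so $\yin_X$ and $\yin_Z$ are the $X$- and $Z$-outcomes of the same state. Lemma~\ref{lem:robust} now gives
\[
\frac{\delta N}{4}\le\frac{12N}{\kappa}\,(p_X+p_Z)\;.
\]
The verifier thus rejects with probability $(p_X+p_Z)/2\ge\kappa\delta/96$. This proves (i).

\medskip\noindent\textbf{Repetition:}
Let $m=\lceil192/(\kappa\delta)\rceil$. The prover sends $m$ groups of four registers at the start. The verifier runs the basic protocol on each group in turn, with fresh coins, and accepts if all runs accept. This multiplies the rounds, communication and queries by $m$. The completeness error is at most $m2^{-n}$.

On a no-instance, condition on the first $j-1$ runs accepting. The $j$th group and the prover's register are then in some joint state that is independent of the coins of run $j$, and this run touches no other group. Since (i) holds for every initial state, run $j$ accepts with conditional probability at most $1-\kappa\delta/96$. The soundness is therefore at most $(1-\kappa\delta/96)^m\le e^{-2}<1/3$. This proves (ii).
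\end{proof}

\begin{remark}[Public coins]
The proof of Lemma~\ref{lem:extract} does not depend on the content of the verifier's classical messages. Theorem~\ref{thm:main} therefore still holds if each message reveals all the coins tossed and all the outcomes seen so far.
\end{remark}

\begin{remark}[Reed--Solomon codes suffice for the theorem of~\cite{SV26b}]\label{rem:rs}
That $\delta$ is constant was used only to bound $m$. In place of Theorem~\ref{thm:codes} one can use quantum Reed--Solomon codes~\cite{GGB99}, as follows. Let $Q=2^s$ be the least power of two with $Q\ge\max(4,2K)$. Let $D\subseteq\F_Q^Q$ consist of the evaluations on $\F_Q$ of the polynomials of degree below $3Q/4$. Its nonzero words have weight above $Q/4$. Its dual is given by the polynomials of degree below $Q/4$, so $D^\perp\subseteq D$.

Obtain $D_Z$ by writing each symbol of $D$ in a basis of $\F_Q$ over $\F_2$, and $D_X$ by writing it in the trace-dual basis. Then $D_X^\perp$ is $D^\perp$ written in the first basis, so $D_X^\perp\subseteq D_Z$. This CSS code has length $N=sQ$, has $sQ/2\ge K$ logical qubits, and has distance above $N/(4s)$. So we may take $\delta=1/(4s)$ and $m=O(\log n)$. The same proof then gives a $(\poly(n),O(\log n),O(\log n))$-qIOP with soundness $1/3$, exponentially small completeness error and an efficient prover.
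\end{remark}

\end{document}
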